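\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\leg}{\left(\frac{q}{\ell}\right)}

\begin{document}
\title{A Short Proof of the Double Cover Form of the Tame Local Langlands
Correspondence for $GL(\ell,F)$, $\ell$ a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Adrian described the tame local Langlands correspondence for $GL(\ell,F)$,
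$\ell$ a prime, by a character formula of Harish-Chandra type on a double
cover of an elliptic torus. In this paper, we prove his theorems directly
from the inducing data, by one argument for all primes $\ell$ different from
the residual characteristic. We use no earlier computation of supercuspidal
characters of $GL(\ell,F)$, no Weil representation and no Weil index. The
original statement needs some amendments, among them a sign for certain
non-Galois tori. We prove the amended statement and show that each amendment
is necessary.
\end{abstract}

\section{Introduction}

In this paper, we give a short proof of the two main theorems of Adrian
\cite{Adr}. They concern $GL(\ell,F)$, where $\ell$ is a prime and $F$ is a
$p$-adic field with residue field of order $q$. We assume only that
$p\neq\ell$, whereas \cite{Adr} requires $p>2\ell$ when $\ell$ is odd.

We begin with the classical picture. An admissible pair $(E/F,\chi)$ of
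degree $\ell$ gives an irreducible representation $\Ind_{W_E}^{W_F}\chi$ of
the Weil group, and also a supercuspidal representation $\pi_\chi$. The local
Langlands correspondence matches the former with $\pi_{\chi\mu}$, for a
certain tame character $\mu$ of $E^*$. Adrian's idea, which comes from real
groups, is that this twist disappears if $\chi$ is moved to a double cover of
$E^*$ and the representation is specified by its character.

Let $T(F)=E^*$ be an elliptic torus of $GL(\ell,F)$, with relative Weyl group
$W=\Aut(E/F)$. Choose positive roots $\Delta^+$, let $\rho$ be half their
sum, and put $\Delta^0(z,\Delta^+)=\prod_{\alpha\in\Delta^+}(1-\alpha(z)^{-1})$.
Let $L/F$ be unramified of degree $\ell-1$. Then $EL$ splits $T$, and $EL/L$
is cyclic of degree $\ell$. Let $\tau_o$ be a character of $(EL)^*$ extending
a class field character $\aleph_{EL/L}$ of this extension. Put
$\tau=\tau_o|\cdot|$, where $|\cdot|$ extends the normalized absolute value
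of $F$.

\begin{definition}[\cite{Adr}]
The \emph{$\tau\circ\rho$-cover} of $T(F)$ is
\[
T(F)_{\tau\circ\rho}=\{(z,w)\in E^*\times\mathbb{C}^* : w^2=\tau(2\rho(z))\}.
\]
For $\tilde z=(z,w)$ and $s\in W$, we put $(\tau\circ\rho)(\tilde z)=w$ and
${}^s\tilde z=\bigl(s(z),\,w\,\tau((s^{-1}\rho-\rho)(z))\bigr)$. A character
of the cover is \emph{genuine} if it is nontrivial on $(1,-1)$.
\end{definition}

Genuine characters $\tilde\chi$ correspond to characters $\chi$ of $E^*$ by
the rule of \cite{Adr}, recalled in Section~\ref{setup}. We call $\tilde\chi$
\emph{regular} if $(E/F,\chi)$ is admissible. We let $r$ be the least depth
of a twist of $\chi$ by a character of $F^*$ composed with the norm. This is
also the least depth of a twist of the representation $\pi(\tilde\chi)$
below. The depth of $z\in E^*$ modulo the center is written $n(z)$; see
Section~\ref{notation}. Put $\epsilon(s)=\aleph_{E/F}(-1)$ if $\ell=2$ and
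$s\neq1$, and $\epsilon(s)=1$ otherwise. Finally, put
\[
\omega(z)=\leg^{\ell\,n(z)}\ \text{ if $\ell$ is odd and $E/F$ is ramified},
\qquad \omega(z)=1\ \text{ otherwise}.
\]

\begin{theorem}\label{main1}
Let $\tilde\chi$ be a regular genuine character of $T(F)_{\tau\circ\rho}$,
and let $\epsilon(\tilde\chi,\Delta^+,\tau)=\pm1$ be the constant of
Definition~\ref{constant}. There is a unique supercuspidal representation
$\pi(\tilde\chi)$ of $GL(\ell,F)$ whose character satisfies
\begin{equation}\label{formula}
\Theta_{\pi(\tilde\chi)}(z)=\epsilon(\tilde\chi,\Delta^+,\tau)\,\omega(z)\,
\frac{\sum_{s\in W}\epsilon(s)\,\tilde\chi({}^s\tilde z)}
{\tau(\Delta^0(z,\Delta^+))\,(\tau\circ\rho)(\tilde z)}
\end{equation}
for all regular $z\in T(F)$ with $0\le n(z)\le r/2$ and all $\tilde z$ above
$z$. Every supercuspidal representation of $GL(\ell,F)$ arises in this way.

No supercuspidal character satisfies \eqref{formula} with a different nonzero
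constant, except that the opposite constant can occur when $\ell=2$ and
either $r=1/2$ or $(r,q)=(0,3)$.
\end{theorem}

\begin{theorem}\label{main2}
For an irreducible $\ell$-dimensional representation $\varphi$ of $W_F$,
write $\varphi=\Ind_{W_E}^{W_F}\chi$ with $(E/F,\chi)$ admissible. Then
$\varphi\mapsto\tilde\chi\mapsto\pi(\tilde\chi)$ is the local Langlands
correspondence.
\end{theorem}

Theorem~\ref{main1} differs from the statement printed in \cite{Adr} in four
ways.
\begin{enumerate}
\item[(1)] The sign $\omega$ is absent there. It is trivial unless $E/F$ is
ramified and $q$ is a nonsquare modulo the odd prime $\ell$. In particular it
is trivial for Galois $E/F$.
\item[(2)] Regularity there asks only that $\chi$ not factor through the
norm, although the uniqueness proofs assume admissibility.
\item[(3)] There $r$ is the depth of $\pi(\tilde\chi)$, although the
computations are made for a twist of least depth.
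\item[(4)] The constant is said there to be unique without exception,
although the proofs fix it by a formula, as we do.
\end{enumerate}
The Appendix shows that the theorem is false if any one of these changes is
omitted.

Let us compare our proof with earlier ones. The proof in \cite{Adr} starts
from the character computations of DeBacker, Spice and Takahashi
\cite{DeB,Spi,Tak1,Tak2}. It then evaluates Weil indices and treats the
various tori, depths and parities of $\ell$ separately; see also \cite{Adr2}
for $PGL(2,F)$. Formulas of this shape are now known for very general groups
\cite{AS,Kal1,Kal2}. The sign $\omega$ is what the unramified symmetric roots
contribute to the formula of \cite{Kal1}. Oi and Tokimoto \cite{OT} identify
the resulting correspondence for $GL(n)$ with the usual one, and Fintzen and
Kaletha \cite{FK} construct the representations directly from double covers.
That route rests on Yu's construction or a variant of it, and on Weil
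representations.

Our proof has four short steps. A comparison of matrix entries finds the
conjugates of $z$ in the inducing subgroup. One averaging reduces the
character to a single Gauss sum. One congruence, \eqref{cong} below,
determines the sign of that sum and the trace of the inducing representation;
for ramified quadratic $E/F$ the sum is the classical quadratic one. Finally,
counting characters in a coset gives uniqueness.

The character values are not new, and several of these ideas are borrowed.
Averaging is the usual stationary phase method, as in \cite{DeB,AS}. Reading
off signs from a free action of the torus, and the virtual character in
Lemma~\ref{inducing}, follow \cite{BF} and \cite[\S22]{BH06}. The uniqueness
argument is a form of Henniart's \cite{Hen1,Hen2}; see also \cite{CO}. Our
contribution is a single short and complete argument, together with the
amended statement.

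The results that we quote are collected in Section~\ref{existing}.
Theorem~\ref{main1} uses the construction and classification of the
supercuspidal representations, and the formula for an induced character.
Theorem~\ref{main2} uses in addition the description of the correspondence by
inducing data. As in \cite{Adr}, this description is taken as known and is
not reproved.

The paper is organized as follows. Section~\ref{notation} fixes notation,
Section~\ref{existing} recalls the quoted results, Section~\ref{proofs}
proves both theorems, and the Appendix contains the counterexamples.

\section{Notation and Definitions}\label{notation}

We use $\fo_F,\fp_F,k_F,v_F$ and $U_F^d=1+\fp_F^d$ in their usual senses, and
similarly for $E$. Fix an additive character $\psi$ of $F$ that is trivial on
$\fp_F$ but not on $\fo_F$. The extension $E/F$ has degree $\ell$,
ramification index $e$, norm $N$ and trace $\Tr$. Let $v$ be the valuation of
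$\overline F$ with $v(E^*)=\mathbb Z$. Write $t_1,\dots,t_\ell$ for the images
of $t\in E$ under the embeddings into $\overline F$, numbered so that
$\Delta^+=\{t\mapsto t_i/t_k : i<k\}$. For $s\in W$ put $t^s=s^{-1}(t)$. If
$\ell=2$, we write $t\mapsto\bar t$ for conjugation and $\aleph$ for
$\aleph_{E/F}$.

\subsection{The torus}

Put $T_0=F^*U_E^1$ and $C=E^*/T_0$. The order of $C$ is $\ell$ if $E/F$ is
ramified, and $(q^\ell-1)/(q-1)$ otherwise. For $t\in E\setminus F$, put
$j(t)=0$ if $t\notin T_0$. Otherwise let $j(t)$ be the largest $j$ with
$t\in F^*U_E^j$. By definition $n(t)=j(t)/e$. We have
\begin{equation}\label{roots}
v(t_i/t_k-1)=j(t)\qquad(i\neq k).
\end{equation}
Indeed, suppose first that $t\notin T_0$. If $E/F$ is unramified, a scalar
multiple of $t$ is a unit generating $k_E$ over $k_F$. If $E/F$ is ramified,
then $\ell\nmid v(t)$, and $t_i/t_k$ is congruent to $\zeta^{v(t)}$ for a
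primitive $\ell$-th root of unity $\zeta$. This proves \eqref{roots} when
$j(t)=0$. If $t=c(1+y)$ with $c\in F^*$ and $v(y)=j(t)>0$, then maximality
forces $y\notin T_0$. So $v(y_i-y_k)=v(y)$, and \eqref{roots} follows.

Define
\[
Q=q^{\ell(\ell-1)/2e},\qquad
\nu=\begin{cases}
-1&\text{if $\ell=2$},\\
1&\text{if $\ell$ is odd and $E/F$ is unramified},\\
\leg&\text{if $\ell$ is odd and $E/F$ is ramified}.
\end{cases}
\]
Unless $E/F$ is ramified quadratic, $Q$ is an integer, $|C|\ge3$, and
\begin{equation}\label{cong}
Q\equiv\nu \pmod{|C|}.
\end{equation}
In the three cases this follows from $q\equiv-1$, from $q^\ell\equiv1$, and
from Euler's criterion.

\subsection{The matrix algebra}

Let $A=\mathrm{End}_F(E)$ and $G=A^*\cong GL(\ell,F)$. The isomorphism
$E\otimes_F\overline F\cong\overline F^{\,\ell}$ identifies $A$ with the
matrices $x=(x_{ik})$ over $\overline F$ such that
$\sigma(x_{ik})=x_{\sigma i,\sigma k}$ for all
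$\sigma\in\mathrm{Gal}(\overline F/F)$. The diagonal matrices in $A$ form $E$,
and the permutation matrices in $A$ form $W$. Put
\[
v(x)=\min_{i,k}v(x_{ik}),\qquad \fP^d=\{x\in A: v(x)\ge d\},\qquad
U^d=1+\fP^d\quad(d\ge1).
\]

This is the usual filtration attached to the lattice chain $\{\fp_E^i\}$. To
see this, let $y$ be a uniformizer if $E/F$ is ramified, and a unit
generating $k_E$ otherwise. Then $1,y,\dots,y^{\ell-1}$ is an orthogonal
basis of the normed space $E$. By \eqref{roots} its Vandermonde determinant
has valuation $\sum_i v(y^i)$, so it is also an orthogonal basis of
$\overline F^{\,\ell}$ for the sup norm. Hence $x$ has the same operator norm
on both spaces. We recall that $\fP^{1-d}$ is the annihilator of $\fP^d$
under $(x,y)\mapsto\psi(\tr xy)$; see \cite[\S1.1]{BK}.

Let $V\subset A$ consist of the matrices with zero diagonal, and write
$x^\perp\in V$ for the off-diagonal part of $x$. Put $V_d=V\cap\fP^d$ and
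$\overline V_d=V_d/V_{d+1}$. Then $\fP^d=\fp_E^d\oplus V_d$, and the summands
are orthogonal for the trace form. A uniformizer of $E$ identifies all the
$\overline V_d$, and $[V_0:V_e]=q^{\ell(\ell-1)}$, so $|\overline V_d|=Q^2$.
An element $x\in G$ lies in $E^*U^d$ exactly when $v(x^\perp)\ge v(x)+d$.

Since $[t,x]_{ik}=(t_i-t_k)x_{ik}$, equation \eqref{roots} gives
\begin{equation}\label{comm}
v([t,x])=v(t)+j(t)+v(x^\perp)\qquad(t\in E\setminus F,\ x\in A).
\end{equation}
In particular, \emph{conjugation gives an action of $C$ on $\overline V_d$
that is free away from $0$.}

\section{Existing Description of the Correspondence}\label{existing}

This section states the results that we quote. They are due to Howe and Moy
\cite{How,Moy}. We use the normalizations of \cite[\S\S19, 20, 34]{BH06} for
$\ell=2$, and of \cite{BH05,BH10} for odd $\ell$.

\subsection{Admissible pairs}

A pair $(E/F,\xi)$, with $\xi$ a character of $E^*$, is \emph{admissible} if
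$\xi$ does not factor through $N$ and, when $E/F$ is ramified, neither does
$\xi|_{U_E^1}$. The \emph{level} of $\xi$ is the least $d\ge0$ with $\xi$
trivial on $U_E^{d+1}$. Let $m=m(\xi)$ be the least level of a twist
$\xi\cdot(\phi\circ N)$, and call $\xi$ \emph{minimal} if its level is $m$.
The number $m$ depends only on $\xi|_{U_E^1}$. The range in
Theorem~\ref{main1} is $j(z)\le m/2$, since $r=m/e$.

If $m=0$, then $E/F$ is unramified. If $\xi$ is minimal and $m>0$, put
$h=\lfloor m/2\rfloor+1$. There is then an $\alpha\in E$ with
\[
\xi(1+y)=\psi(\Tr\alpha y)\quad(y\in\fp_E^h),\qquad v(\alpha)=-m,\qquad
j(\alpha)=0.
\]
In particular $m$ is odd if $E/F$ is ramified quadratic. The characters
$\xi^s$, $s\in W$, of an admissible pair are distinct. If $m>0$, they are
already distinct on $U_E^m$, by \eqref{roots} applied to $\alpha$.

\subsection{Supercuspidal representations}

For minimal $\xi$ one sets $\pi_\xi=\cInd_J^G\Lambda$, with $J$ and $\Lambda$
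as follows.

Suppose that $m=0$. Then $J=F^*K$, where $K\cong GL(\ell,\fo_F)$ is the
stabilizer of $\fo_E$. The representation $\Lambda$ has central character
$\xi|_{F^*}$. On $K$ it is inflated from Green's cuspidal representation
\cite{Gre} of $GL(\ell,k_F)$, so that
\begin{equation}\label{green}
\tr\Lambda(t)=(-1)^{\ell-1}\sum_{s\in W}\xi(t^s)\qquad(t\in E^*\setminus T_0).
\end{equation}

Suppose that $m>0$. The group $H=E^*U^h$ has the character
\[
\theta(t(1+X))=\xi(t)\,\psi(\tr\alpha X)\qquad(t\in E^*,\ X\in\fP^h).
\]
If $m$ is odd, then $(J,\Lambda)=(H,\theta)$. If $m$ is even, put
$J=E^*U^{m/2}$ and $J_0=T_0U^{m/2}$. There is a unique irreducible
(Heisenberg) representation $\eta$ of $J_0$ containing $\theta|_{H\cap J_0}$.
It has dimension $Q$, and $\Ind_{H\cap J_0}^{J_0}\theta=Q\eta$. Then
$\Lambda$ is the unique extension of $\eta$ to $J$ such that
\begin{equation}\label{normal}
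\tr\Lambda=-\xi\ \text{ on }E^*\setminus T_0\quad(\ell=2),\qquad\qquad
\det\Lambda=\xi^Q\ \text{ on }E^*\quad(\ell\text{ odd}).
\end{equation}
(The second condition restates the requirement in \cite[\S2.3]{BH05} that the
wild factor of $\Lambda$ have determinant of $p$-power order.) For either
parity, $\dim\Lambda=Q^{2h-m-1}$.

The definition extends to all admissible pairs by the rule
$\pi_{\xi\cdot(\phi\circ N)}=\pi_\xi\otimes(\phi\circ\det)$.

\begin{theorem}\label{classification}
The maps $(E/F,\xi)\mapsto\pi_\xi$ and $(E/F,\xi)\mapsto\Ind_{W_E}^{W_F}\xi$
are bijections from the isomorphism classes of admissible pairs onto those of
irreducible supercuspidal representations of $G$, and of irreducible
$\ell$-dimensional representations of $W_F$, respectively.
\end{theorem}

For regular elliptic $z\in G$, the character of $\cInd_J^G\Lambda$ is given by
the finite sum
\begin{equation}\label{mackey}
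\Theta(z)=\sum_{g\in G/J,\ g^{-1}zg\in J}\tr\Lambda(g^{-1}zg);
\end{equation}
see \cite[Theorem A.14]{BH96}.

\subsection{Weil parameters}

To an admissible pair we attach a character $\mu$ of $E^*$ that is trivial on
$U_E^1$. Unless $E/F$ is ramified quadratic, put $\mu(t)=\nu^{v(t)}$. If
$E/F$ is ramified quadratic, $\mu$ is determined by
\[
\mu|_{F^*}=\aleph,\qquad\mu(\alpha)=\lambda^{-1},\qquad\text{where }\
\lambda=q^{-1/2}\sum_{y\in k_F}\psi(y^2)
\]
and $\alpha$ belongs to a minimal twist. (In \cite[\S34.4]{BH06} this is
written $\mu(\varpi)=\aleph(\zeta)\lambda^m$, where $\varpi$ is a uniformizer,
$\zeta\in\fo_F^*$ and $\alpha\in\zeta\varpi^{-m}U_E^1$. The two forms agree
because $m$ is odd and $\lambda^4=1$.) The character $\mu$ depends only on
the restriction of $\xi$ to $U_E^1$, and $\xi\mapsto\xi\mu$ permutes the
admissible characters of $E^*$. It is the character $\Delta_\xi$ of
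\cite{Adr}.

\begin{theorem}\label{llc}
The local Langlands correspondence sends $\Ind_{W_E}^{W_F}\chi$ to
$\pi_{\chi\mu}$.
\end{theorem}

\section{Supercuspidal character formulas for $GL(\ell,F)$}\label{proofs}

\subsection{Setup, and the constant $\epsilon(\tilde\chi,\Delta^+,\tau)$}
\label{setup}

Define a character $\beta$ of $E^*$ by
\[
\beta(z)=\tau_o(z_1)\quad(\ell=2),\qquad\qquad
\beta(z)=\nu^{v(z)}\tau(\rho(z))\quad(\ell\text{ odd}).
\]
For odd $\ell$, $\rho$ is an algebraic character of $T$. For $\ell=2$ we have
$\tau_o(z_1z_2)=1$ and $|z_1/z_2|=1$. So in both cases
\[
\beta(z)^2=\tau(2\rho(z)),\qquad
\beta(s(z))=\beta(z)\,\tau((s^{-1}\rho-\rho)(z)).
\]
Thus $(z,w)\mapsto w/\beta(z)$ is a $W$-invariant genuine character, and
\[
\tilde\chi(z,w)=\chi(z)\,w/\beta(z)
\]
defines a bijection from characters of $E^*$ to genuine characters of the
cover. This is the assignment of \cite[\S\S5.1, 8.1]{Adr}, with the
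isomorphisms $\kappa$ used there written out.

\begin{definition}\label{constant}
Let $(E/F,\chi)$ be admissible and $m=m(\chi)$. For odd $\ell$, put
$\epsilon(\tilde\chi,\Delta^+,\tau)=\nu^{m+1}$. For $\ell=2$, choose
$\delta\in E^*$ with $\bar\delta=-\delta$, and put
$\epsilon(\tilde\chi,\Delta^+,\tau)=(-1)^{m+1}\mu(2\delta)\,\tau_o(\delta_1)$.
\end{definition}

When $\ell=2$, both $\mu$ and $\tau_o$ restrict to $\aleph$ on $F^*$, and
$\delta^2\in F^*$. So the constant is independent of $\delta$ and equals
$\pm1$. For $z\in E\setminus F$, put
\[
\gamma(z)=\begin{cases}
\mu(2(1-\bar z/z))&\text{if $E/F$ is ramified quadratic},\\
\nu^{m+1+j(z)}&\text{otherwise}.
\end{cases}
\]
If $j(z)=0$, then $\gamma(z)=\nu^{m+1}$ in all cases. Indeed, in the ramified
quadratic case $\bar z/z\equiv-1$, $\mu(4)=1$ and $m$ is odd.

\begin{lemma}\label{unwind}
With $\xi=\chi\mu$, the right side of \eqref{formula} equals
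$Q^{j(z)}\sum_{s\in W}\gamma(z^s)\xi(z^s)$.
\end{lemma}

\begin{proof}
The quotient in \eqref{formula} is
$\sum_s\epsilon(s)\chi(z^s)\big/\bigl(\tau(\Delta^0(z,\Delta^+))\beta(z)\bigr)$,
and $|\Delta^0(z,\Delta^+)|=Q^{-j(z)}$ by \eqref{roots}.

Let $\ell$ be odd, and put
$y=\Delta^0(z,\Delta^+)\rho(z)=N(z)^{(1-\ell)/2}\prod_{i<k}(z_i-z_k)$. The
group $\mathrm{Gal}(EL/L)$ acts on the $z_i$ by even permutations, so
$y\in L^*$. Moreover $y^2=\pm N_{EL/L}\bigl(\prod_{k>1}(1-z_k/z_1)\bigr)$.
Since $\aleph_{EL/L}$ has odd order, $\tau_o(y)=1$. The denominator is
therefore $Q^{-j(z)}\mu(z)$. As $\omega(z)=\nu^{j(z)}$, the lemma follows.

Let $\ell=2$, and write $z-\bar z=y\delta$ with $y\in F^*$. The denominator is
$Q^{-j(z)}\aleph(y)\tau_o(\delta_1)$. Whether or not $E/F$ is ramified,
$\gamma(z)=(-1)^{m+1}\mu(2(1-\bar z/z))$, so
\[
\gamma(z)\xi(z)=(-1)^{m+1}\mu(2\delta)\aleph(y)\chi(z).
\]
Adding the same expression for $\bar z$ gives the result.
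\end{proof}

\subsection{On the conjugates of an element of $E^*$}

\begin{lemma}\label{support}
Let $z\in E\setminus F$, $j=j(z)$ and $d>j$. Then $g^{-1}zg\in E^*U^d$ if and
only if $g\in sE^*U^{d-j}$ for some $s\in W$. This $s$ is unique, and
$g^{-1}zg\in z^sU^d$.
\end{lemma}

\begin{proof}
If $g\in sE^*u$ with $u=1+X\in U^{d-j}$, then
$g^{-1}zg=z^s+u^{-1}[z^s,X]$. This lies in $z^sU^d$ by \eqref{comm}. The
positions of the entries of $g$ of least valuation determine $s$.

Conversely, let $g^{-1}zg=tu$ with $t\in E^*$ and $u\in U^d$. Taking
determinants gives $v(t)=v(z)$. The entries of $zg-gt=gt(u-1)$ show that
\[
v(z_i-t_k)+v(g_{ik})\ge v(g)+v(z)+d\qquad\text{for all }i,k.
\]
Let $R$ be the set of $(i,k)$ with $v(z_i-t_k)>v(z)+j$. It is Galois stable.
It is nonempty, since it contains any $(i,k)$ with $v(g_{ik})=v(g)$. By
\eqref{roots}, it contains at most one $(i,k)$ for each $k$. The Galois group
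is transitive on the indices, so $R$ is the graph of a Galois equivariant
permutation. That is, $R$ is the support of a permutation matrix $s\in W$.
Outside $R$ we have $v(g_{ik})\ge v(g)+d-j$. Hence $s^{-1}g\in E^*U^{d-j}$.
\end{proof}

\subsection{On the character of the inducing representation}

Let $\xi$ be minimal with $m>0$. Define a class function $f$ on $H$ by
\[
f=\theta/\dim\Lambda\ \text{ on }T_0U^h,\qquad\qquad
f=\nu^{m+1}\theta\ \text{ on }H\setminus T_0U^h.
\]

\begin{lemma}\label{inducing}
$\tr\Lambda=\Ind_H^Jf$.
\end{lemma}

\begin{proof}
This is trivial for odd $m$. Let $m$ be even, so that $E/F$ is not ramified
quadratic. After an unramified twist, $\xi$ has finite order and we may work
in a finite quotient of $J$. Note that $J/J_0\cong C$ and
$H\cap J_0=T_0U^h$. By \eqref{cong},
\[
\Phi=\nu\Ind_H^J\theta+\frac{1-\nu Q}{|C|}\Ind_{J_0}^J\eta
\]
is a virtual character. The two induced representations restrict on $J_0$ to
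$Q\eta$ and $|C|\eta$, and the character of the second vanishes off $J_0$.
Hence $\Phi|_{J_0}=\tr\eta$ and $\Phi=\Ind_H^Jf$.

An element of $J\setminus J_0$ acts on $J/H\cong\overline V_{m/2}$ by an
affine map whose linear part is a nontrivial element of $C$. This linear part
fixes only $0$, so the map has exactly one fixed point. Thus $|\Phi|=1$ off
$J_0$, and $\Phi=\nu\xi$ on $E^*\setminus T_0$. The mean of $|\Phi|^2$ is
therefore $1$ on every coset of $J_0$. So $\Phi$ is an irreducible character
extending $\tr\eta$.

It remains to check \eqref{normal}. For $\ell=2$ we have just done so. For odd
$\ell$, we have
\[
\Phi|_{E^*}=\xi\cdot\Bigl(\nu+\frac{Q-\nu}{|C|}\,\mathrm{reg}_C\Bigr),
\]
and the regular representation $\mathrm{reg}_C$ has trivial determinant
because $|C|$ is odd. So the determinant on $E^*$ is $\xi^Q$.
\end{proof}

\subsection{On the agreement of the formula with a supercuspidal character}

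\begin{proposition}\label{character}
Let $(E/F,\xi)$ be admissible, and let $z\in E\setminus F$ have
$j=j(z)\le m/2$. Then
\[
\Theta_{\pi_\xi}(z)=Q^{j}\sum_{s\in W}\gamma(z^s)\,\xi(z^s).
\]
\end{proposition}

\begin{proof}
Twisting $\xi$ by $\phi\circ N$ multiplies both sides by $\phi(Nz)$, so we may
assume that $\xi$ is minimal. We may also multiply $z$ by a scalar.

Suppose that $m=0$, and take $z$ to be a unit. Then $\fo_F[z]=\fo_E$. If
$g^{-1}zg\in J$, then $g^{-1}zg\in K$, so the lattice $g\fo_E$ is stable under
$z$. It is therefore a fractional ideal of $E$, and $g\in J$. Now
\eqref{mackey} and \eqref{green} give the result.

Suppose that $m>0$. Extend $f$ by zero, and give $H/F^*$ volume $1$. By
\eqref{mackey} and Lemma~\ref{inducing},
\begin{equation}\label{integral}
\Theta_{\pi_\xi}(z)=\int_{G/F^*}f(g^{-1}zg)\,dg.
\end{equation}
Since $j<h$, Lemma~\ref{support} shows that the integrand is supported on
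$WE^*U^{h-j}$. If $j=0$, the integral is $\sum_sf(z^s)$, and we are done.

Now let $j>0$, and take $z\in U_E^j$. On the support, $x=g^{-1}zg$ lies in
$U_E^jU^h$, so $x\in U^j$ and $f(x)=\theta(x)/\dim\Lambda$. For such an $x$
and for $u=1+X\in U^{h-j}$, we have
$x^{-1}u^{-1}xu=1+x^{-1}u^{-1}[x,X]\in U^h$. Hence
\begin{equation}\label{phase}
\theta(u^{-1}xu)=\theta(x)\,\psi\bigl(\tr(\alpha x^{-1}u^{-1}[x,X])\bigr).
\end{equation}
Put
\[
a=\lceil(m-j)/2\rceil,\qquad b=\lfloor(m-j)/2\rfloor+1.
\]
Then $h-j\le a\le b\le h$ and $a+b=m-j+1$.

\emph{Averaging.} Let $u\in U^b$. Since $j+2b>m$, we may delete $u^{-1}$ from
the right side of \eqref{phase}, which becomes
\[
\theta(x)\,\psi\bigl(\tr([\alpha,x]x^{-1}X)\bigr).
\]
The second factor is an additive character of $X\in\fP^b$. It is trivial
exactly when $v([\alpha,x])\ge1-b$. By \eqref{comm}, this means that
$v(x^\perp)\ge m+1-b=a+j$. By Lemma~\ref{support}, this in turn means that
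$g\in WE^*U^a$.

Replace $g$ by $gu$ in \eqref{integral} and average over $u\in U^b$. Only
$WE^*U^a$ contributes, and there the integrand is right $U^b$-invariant. The
group $E^*U^a$ is the disjoint union of the sets $E^*(1+X)U^b$ for
$X\in V_a/V_b$, and each has volume $Q^{2(h-b)}$.

Apply \eqref{phase} with $x=z^s$ and $X\in V_a$, writing
$u^{-1}=1-X+u^{-1}X^2$. The first term contributes the trace of a matrix with
zero diagonal. The third contributes the trace of an element of $\fP^1$,
since $j+3a>m$. In the second we may replace $x^{-1}$ by $1$, since
$j+2a\ge m$. Using $\dim\Lambda=Q^{2h-m-1}$, we obtain
\[
\Theta_{\pi_\xi}(z)=Q^{m+1-2b}\sum_{s\in W}\xi(z^s)\,S(z^s),\qquad
S(z)=\sum_{X\in V_a/V_b}\psi\bigl(-\tr(\alpha X[z,X])\bigr).
\]
If $m-j$ is odd, then $E/F$ is not ramified quadratic, $a=b$ and $m+1-2b=j$.
So $S(z)=1=\gamma(z)$, and we are done. If $m-j$ is even, then $b=a+1$ and
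$m+1-2b=j-1$. It remains to show that $S(z)=Q\gamma(z)$ in this case.

\emph{The Gauss sum.} The function $X\mapsto\tr(\alpha X[z,X])$ induces a
$C$-invariant quadratic form on the $k_F$-space $\overline V_a$. Its polar
form is
\[
\sum_{i,k}(\alpha_i-\alpha_k)(z_k-z_i)X_{ik}Y_{ki}=\tr([\alpha,X][z,Y]).
\]
By \eqref{comm}, the commutators with $\alpha$ and with $z$ map
$\overline V_a$ bijectively onto $\overline V_{a-m}$ and
$\overline V_{m-a}$. The trace pairs these two spaces perfectly, so the polar
form is nondegenerate.

Suppose that $E/F$ is not ramified quadratic. Then $\overline V_a$ has even
dimension and $Q^2$ elements. The Gauss sum of a nondegenerate quadratic form
on such a space is $\pm Q$, in every characteristic. Since $C$ acts freely on
the nonzero vectors, $(S(z)-1)/|C|$ is an algebraic integer, so
$S(z)\equiv1\pmod{|C|}$. As $|C|\ge3$, the congruence \eqref{cong} forces
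$S(z)=\nu Q=Q\gamma(z)$.

Suppose that $E/F$ is ramified quadratic. Then $V=Es_0$, where $s_0$
generates $W$. For $X=ys_0$ we have $X[z,X]=(\bar z-z)N(y)$, so
\[
-\tr(\alpha X[z,X])=N(y)(\alpha-\bar\alpha)(z-\bar z).
\]
Here $y$ runs over the $k_F$-line $\fp_E^a/\fp_E^{a+1}$. The character
$\aleph$ is trivial on norms, and is the quadratic residue character on
units. Hence $S(z)=q^{1/2}\lambda\,\aleph\bigl((\alpha-\bar\alpha)(z-\bar z)\bigr)$.
Since $\alpha-\bar\alpha\in2\alpha U_E^1$, $\mu(\alpha)=\lambda^{-1}$ and
$\mu(z)=1$, this equals $Q\mu(2(1-\bar z/z))=Q\gamma(z)$.
\end{proof}

\subsection{On whether two representations can share a formula}

Let $(E/F,\xi)$ be admissible, and put $\pi=\pi_\xi$. By
Proposition~\ref{character},
\begin{equation}\label{shallow}
\Theta_\pi=\nu^{m+1}\sum_{s\in W}\xi^s\qquad\text{on }E^*\setminus T_0.
\end{equation}

\begin{lemma}\label{cartans}
Let $(E'/F,\xi')$ be admissible. If $\Theta_{\pi_{\xi'}}(z)\ne0$ for some
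$z\in E^*\setminus T_0$, then $E'\cong E$ over $F$.
\end{lemma}

\begin{proof}
We may take $\xi'$ minimal. By \eqref{mackey}, a conjugate $x$ of $z$ lies in
the inducing group of $\xi'$. If $m(\xi')=0$, then $\ell$ divides
$v_F(\det z)$, so $E$ is unramified, as is $E'$.

Otherwise use the matrices and the filtration attached to $E'$. We have
$x\in tU^1$ with $t\in E'^*$, so $x/t_1$ is integral and congruent to
$\mathrm{diag}(t_k/t_1)$. Hence the eigenvalues $z_i$ of $x$ agree with the
$t_k$, in some order, modulo principal units. By \eqref{roots}, the $z_i$ are
distinct modulo principal units. So this matching is unique, and therefore
Galois equivariant. The embeddings of $E$ and of $E'$ thus form isomorphic
Galois sets.
\end{proof}

\begin{proposition}\label{unique}
The function $\Theta_\pi$ is not identically zero on $E^*\setminus T_0$.
Suppose that $\pi'$ is supercuspidal and that $\Theta_{\pi'}=c\,\Theta_\pi$
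on $E^*\setminus T_0$, with $c\neq0$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $c=1$ and $\pi'\cong\pi$.
\item[(ii)] $c=-1$, $E/F$ is ramified quadratic, and
$\pi'\cong\pi\otimes(-1)^{v_F\circ\det}$.
\item[(iii)] $c=-1$, $\ell=2$, $m=0$ and $q=3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Regard the dual group $\widehat C$ as a group of characters of $E^*$. A
linear combination of characters of $E^*$ vanishes off $T_0$ exactly when
multiplication by $\widehat C$ fixes it. This happens exactly when its
coefficients are constant on the cosets of $\widehat C$. Each coset contains
at most $M$ of the distinct characters $\xi^s$, where $M=1$ if $m>0$ and
$M=\ell$ if $m=0$. Since $|C|>M$, the first assertion follows from
\eqref{shallow}.

By Theorem~\ref{classification} and Lemma~\ref{cartans}, we have
$\pi'=\pi_{\xi'}$ for an admissible character $\xi'$ of $E^*$. Put
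$m'=m(\xi')$. By \eqref{shallow}, the combination
\[
\sum_s\xi'^s-c\,\nu^{m+m'}\sum_s\xi^s
\]
vanishes off $T_0$. If it is zero, then $\xi'$ is a conjugate of $\xi$, and
(i) holds.

Otherwise some coset of $\widehat C$ consists entirely of conjugates of $\xi$
and $\xi'$, all with the same coefficient. Neither family can fill a coset
alone. So $\xi'$ agrees on $T_0$ with a conjugate of $\xi$. It follows that
$m'=m$ and $|C|\le2M$. If $m>0$, this forces $E/F$ to be ramified quadratic.
If $m=0$, then $|C|\ge2^\ell-1>2\ell$ for odd $\ell$, so $\ell=2$ and $q=3$.
In both cases $|C|=2M$, so the two families do not overlap in this coset.
Comparing coefficients gives $c=-1$. In the ramified case
$\widehat C=\{1,(-1)^v\}$, which identifies $\pi'$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Put $\xi=\chi\mu$ and $\pi(\tilde\chi)=\pi_\xi$. Lemma~\ref{unwind} and
Proposition~\ref{character} give \eqref{formula}. Every supercuspidal
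representation occurs, by Theorem~\ref{classification}. The range of
\eqref{formula} contains $E^*\setminus T_0$, so Proposition~\ref{unique} with
$c=1$ shows that $\pi(\tilde\chi)$ is unique.

For the uniqueness of the constant, it remains to exclude case (ii) when
$m\ge3$. Take $z$ with $j(z)=1$. The coset $zU_E^m$ lies in the range of
\eqref{formula}, and $\gamma$ is constant on it and on its conjugate. So
$\Theta_\pi$ is given there by a nontrivial combination of two distinct
characters of $U_E^m$, and is not identically zero. But
$\Theta_{\pi'}=\Theta_\pi$ on $zU_E^m\subset T_0$, which rules out $c=-1$.
This proves Theorem~\ref{main1}.

Since $\pi(\tilde\chi)=\pi_{\chi\mu}$, Theorem~\ref{main2} follows from
Theorem~\ref{llc}.
\end{proof}

\section{Appendix}

Here we show that each of the four amendments listed in the introduction is
necessary. Nothing in this section is used above.

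\medskip\noindent
(1) \emph{The sign $\omega$.} Let $\ell$ be odd, $E/F$ ramified, $\leg=-1$,
and let $\chi$ be minimal with $m\ge2$. An example is $F=\mathbb Q_{11}$,
$\ell=3$, $m=2$, which satisfies $p>2\ell$. Suppose that a supercuspidal
character satisfies \eqref{formula} with $\omega$ omitted and with some
nonzero constant. Since $\omega=1$ where $n(z)=0$, Proposition~\ref{unique}
shows that the representation and the constant are those of
Theorem~\ref{main1}. Now take $z$ with $j(z)=1$, which lies in the range. We
have $\omega(z)=-1$, and the right side of \eqref{formula} is nonzero because
$W=1$. This is a contradiction.

\medskip\noindent
(2) \emph{Regularity.} Let $\ell$ be an odd prime dividing $q-1$, and let
$E/F$ be ramified. Take $\chi$ trivial on $U_E^1$ and nontrivial on the
$\ell$-th roots of unity. Then $\chi$ does not factor through $N$. For
$n(z)=0$, however,
\[
\sum_s\chi(z^s)=\chi(z)\sum_{\zeta^\ell=1}\chi(\zeta)^{v(z)}=0.
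\]
By Lemma~\ref{cartans}, every depth zero supercuspidal character satisfies
\eqref{formula} with $r=0$, whatever the constant.

\medskip\noindent
(3) \emph{The depth.} Let $\ell$ be odd. By the Jacquet--Langlands
correspondence, $\Theta_{\pi(\tilde\chi)}$ is constant on the regular
elements of $E^*$ near $1$. The right side of \eqref{formula} is unbounded
there, so the formula fails at some $z$. It then fails at $z$ for every twist
of $\chi$, and some twist has depth greater than $2n(z)$. By
Proposition~\ref{unique}, no other representation or constant can be used
instead.

\medskip\noindent
(4) \emph{The exceptions for $\ell=2$.} If $r=1/2$, the range consists of the
elements of odd valuation. Twisting $\pi(\tilde\chi)$ by
$(-1)^{v_F\circ\det}$ negates its character there. Next let $q=3$, and let
$\chi$ have level zero and order $8$ on $k_E^*$. By \eqref{shallow}, the
character vanishes on the units whose residue has order $4$. A ramified
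quadratic character of the determinant equals $-1$ on the units whose residue
has order $8$. So twisting by it negates the character on the whole range
$n(z)=0$.

\end{document}
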